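\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\def\BQ{\mathbb Q}
\def\B{\mathcal B}
\def\Cphi{\mathcal C(\phi)}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\we{\wedge}
\def\ot{\otimes}
\def\om{\omega}
\def\fsp{\mathfrak{sp}}
\def\Sym{\operatorname{Sym}}
\def\tint{{\textstyle\int}}

\begin{document}

\title[Trivalent graphs and a Frobenius algebra]
{Trivalent graphs, symplectic invariants\\ and a Frobenius algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem, stated by Garoufalidis and
Nakamura, that describes the stable symplectic invariants of
$\La U/([2^2]_{\fsp})$ by trivalent graphs. The point is that the relation
$[2^2]_{\fsp}=0$ is the associative law of a Frobenius algebra.
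\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a rational symplectic vector space of dimension $2g\ge 6$, let
$\fsp=\fsp_g$ be its symplectic Lie algebra, and put $U=\La^3H/H$. We write
$[\lambda]_{\fsp}$ for the irreducible module of highest weight $\lambda$.
The module $\La^2U$ contains exactly one copy of $[2^2]_{\fsp}$, and our
subject is the graded algebra
$$
\B:=\La U/([2^2]_{\fsp}).
$$
It arises in R.~Hain's work on the Torelli group \cite{Ha}. By results of
S.~Morita and N.~Kawazumi \cite{Mo,KM1,KM2}, its invariants map onto the
tautological algebra of the mapping class group.

Let $\Cphi$ be the vector space with basis the isomorphism classes of
trivalent graphs, loops and multiple edges being allowed. It is an algebra
under disjoint union, and a graph with $2m$ vertices has degree $m$. An
{\em $IH$ move} collapses an edge with distinct ends and splits the resulting
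4-valent vertex in one of the two other ways. It is an {\em $IH_0$ move} if
the four half-edges at that vertex lie on four distinct edges. The ideal
$IH_0$ is spanned by the differences of graphs related by an $IH_0$ move, and
the ideal $loop$ by the graphs that have a loop. The following contains the
main theorem of S.~Garoufalidis and H.~Nakamura \cite[Theorem 1]{GN1}, with
the same stable range.

\begin{theorem}
\label{thm.main}
For every $g\ge3$ there is a surjective homomorphism of graded algebras
$$
\Phi:\Cphi/(IH_0,loop)\longrightarrow(\La U/([2^2]_{\fsp}))^{\fsp}
$$
which doubles degrees. It is bijective in degree $m$ whenever $g\ge 3m$.
\end{theorem}

The argument of \cite{GN1} takes for $\Phi$ Morita's map, which contracts
copies of $U$ along a graph. That map does not respect $IH_0$ (see
Section~\ref{sec.4}). H.~Akazawa \cite{Ak} computed the relation that it does
respect, which has further terms depending on $g$; see also the corrigendum
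\cite{GN2}. The quotient by the corrected relation was later determined by
O.~Randal-Williams \cite{RW}, who thereby completed the stable calculation of
$\B^{\fsp}$. He used a calculus of labelled graphs with legs, developed in
\cite{KR,RW} for twisted Miller--Morita--Mumford classes.

The proof given here needs neither that calculus nor any rewriting of graphs
by the corrected relation. We adjoin a unit and a top class to $H$, and show by
taking two traces that $\B\ot(\BQ\oplus H\oplus\BQ)$ is a commutative Frobenius
algebra over $\B$. The map $\Phi$ contracts a loopless graph in this larger
algebra, where $I=H$ holds exactly. Surjectivity then follows from the usual
gluing rule, and injectivity from one example. The only outside facts we use
are complete reducibility, Weyl's first fundamental theorem and the
decomposition of $\Sym^2H\ot\Sym^2H$.

Several ideas come from earlier work. The Frobenius algebra is modelled on the
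cohomology of the universal curve. Equations \eqref{eq.Delta} and
\eqref{eq.omega} below are the algebraic form of the contraction formula of
\cite{KM2} and \cite[\S2.2]{RW} (compare also \cite{PTY}), and the substitution
\eqref{eq.sigma} corresponds to the comparison of closed and pointed surfaces
in \cite[\S2.2]{RW}. The quotient by the unrestricted $IH$ relation, over which
our example lives, appears in \cite{GN1,KR}. The tensors $W$ and $P$ of
Section~\ref{sub.univ} imitate the Weyl and Schouten tensors of conformal
geometry, and Lemma~\ref{lem.G} imitates the vanishing of the Cotton tensor;
D.~Fox \cite{Fo} has studied this analogy for commutative algebras, under the
name of conformal associativity. What we add is Proposition~\ref{prop.univ},
of which we know no earlier statement, and the proof of
Theorem~\ref{thm.main} that results from it.

\section{A reduction of Theorem \ref{thm.main}}
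\label{sec.2}

\subsection{Cubic forms and trivalent graphs}

We place $H$ in degree $1$ and let every permutation of tensor factors carry
its Koszul sign. The words ``symmetric'', ``commutative'' and ``self-adjoint''
are meant in this graded sense; thus the symplectic form $\la\ ,\ \ra$ is
symmetric. As is customary \cite{DM}, an identity between even multilinear maps
is written as though its variables were even. Choose a symplectic basis with
$\la\xi_j,\eta_j\ra=1$, and abbreviate the tensor
$\delta=\sum_j(\eta_j\ot\xi_j-\xi_j\ot\eta_j)$ to $v_i\ot v^i$. It is even and
symmetric, and
$$
\la x,v_i\ra v^i=x,\qquad \la v_i,v^i\ra=n:=-2g .
$$
We may therefore calculate just as in a quadratic space of dimension $n$. We
shall divide by $n$, $n-1$, $n-2$ and $\chi:=n+2$, none of which is zero.

Let $R$ be a commutative graded $\BQ$-algebra. Forms on $H$ are extended
$R$-linearly to $V=R\ot H$, and $x,y,z,w$ denote elements of $V$. A {\em cubic
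form over $R$} is a symmetric map $T:H^{\ot3}\to R_1$. It defines a commutative
product $*$ on $V$ by
$$
\la x*y,z\ra=T(x,y,z).
$$
A cubic form is the same as a graded homomorphism from $S:=\La(\La^3H)$ to $R$,
and we let $t$ be the tautological cubic form over $S$. We call $T$ {\em
traceless} if $v_i*v^i=0$, that is, if $S\to R$ factors through $\La U$.

Given a trivalent graph $\Ga$ of degree $m$, put $T$ at each vertex and
$\delta$ on each edge, and contract. Since both are even and symmetric, the
result $\alpha_\Ga(T)\in R_{2m}$ depends on no orderings. The next lemma is
standard \cite{W,Mo,GN1}; we shall recall its proof.

\begin{lemma}
\label{lem.weyl}
(a) The elements $\alpha_\Ga(t)$ span $S^{\fsp}$. Those with $\Ga$ of degree
$m$ are linearly independent if $g\ge3m$.

(b) If $J\subset S$ is the ideal generated by the image of an even $\fsp$-map
$f:H^{\ot k}\to S_d$, then $J^{\fsp}$ is spanned by the complete contractions
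of one copy of $f$ with copies of $t$.
\end{lemma}

\subsection{Frobenius products}

Put $A=R1\oplus V\oplus R\om$, with $1$ in degree $0$ and $\om$ in degree $2$.
Extend the symmetric form to $A$ by making $1$ and $\om$ isotropic and
orthogonal to $V$, with $\la1,\om\ra=1$. The tensor inverse to this form is
\begin{equation}
\label{eq.Delta}
\Delta=c_j\ot c^j:=\delta+1\ot\om+\om\ot1 .
\end{equation}
Write $\int a=\la a,1\ra$ for the coefficient of $\om$ in $a\in A$. A {\em
Frobenius product over $R$} is a graded, $R$-bilinear, commutative and
associative product on $A$, with unit $1$, such that $\int ab=\la a,b\ra$. Its
cubic form is $T(x,y,z)=\int xyz$. We associate to it the elements
$$
e=c_jc^j\in A_2,\qquad \kappa_m=\tint e^{m+1}\in R_{2m}\quad(m\ge1).
$$
By \eqref{eq.Delta} we have $\int e=\chi$ and $\la e,x\ra=T(v_i,v^i,x)$. In
particular, $T$ is traceless exactly when $e$ is orthogonal to $V$.

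\begin{proposition}
\label{prop.univ}
A traceless cubic form over $R$ comes from a Frobenius product if and only if
the corresponding map $\La U\to R$ kills $[2^2]_{\fsp}$. The product is then
unique, and its structure tensors are built from $T$ and $\la\ ,\ \ra$ by
contractions.
\end{proposition}

So $\B$ carries an $\fsp$-equivariant Frobenius product, and every Frobenius
product with traceless cubic form is induced from it by a homomorphism
$\B\to R$. In particular we obtain elements $\kappa_m\in\B_{2m}^{\fsp}$.

\begin{proposition}
\label{prop.poly}
(a) The $\kappa_m$ generate the algebra $\B^{\fsp}$.

(b) If $g\ge3m$, the monomials in $\kappa_1,\kappa_2,\dots$ that lie in
$\B_{2m}$ are linearly independent.

(c) For each $m\ge1$, the connected loopless trivalent graphs of degree $m$
form a single class $E_m$ under $IH_0$ moves.
\end{proposition}

An $IH_0$ move neither creates nor destroys a loop, and it preserves the
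degrees of the components. Hence (c) gives
$\Cphi/(IH_0,loop)=\BQ[E_1,E_2,\dots]$. Setting $\Phi(E_m)=\kappa_m$, we obtain
Theorem~\ref{thm.main} from (a) and (b).

\section{Proofs for the statements of Section \ref{sec.2}}

\subsection{Proof of Lemma \ref{lem.weyl}}

By Weyl's first fundamental theorem \cite{W}, odd tensor powers of $H$ have no
invariants, and $(H^{\ot2k})^{\fsp}$ is spanned by the tensors $\delta_C$ that
have a copy of $\delta$ on each pair of a perfect matching $C$ of
$\{1,\dots,2k\}$. The symmetric group permutes the $\delta_C$. They are
independent if $g\ge k$, because a word with $\xi_j,\eta_j$ on the $j$-th pair
of $C$, for each $j$, occurs in $\delta_C$ alone. Now $S_{2m}$ is the space of
coinvariants of $\mathfrak S_3\wr\mathfrak S_{2m}$ on $H^{\ot6m}$, and the
orbits of this group on matchings are the trivalent graphs of degree $m$. This
gives (a). For (b), note that $J_{d+l}$ is the image of the $\fsp$-map
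$f\cdot t^{\ot l}$ on $H^{\ot(k+3l)}$. By complete reducibility, its invariants
are spanned by the images of the $\delta_C$. \qed

\subsection{Proof of Proposition \ref{prop.univ}}
\label{sub.univ}

Fix a traceless cubic form $T$. Given a symmetric map $P:H^{\ot2}\to R_2$ and a
linear map $q:H\to R_3$, put $p=P(v_i,v^i)$ and define self-adjoint operators
$M_x$ on $A$ by
\begin{equation}
\label{eq.M}
M_x1=x,\qquad M_xy=P(x,y)1+x*y+\la x,y\ra\om,\qquad M_x\om=q(x)1+P(x,v_i)v^i .
\end{equation}
We claim that {\em Frobenius products with cubic form $T$ correspond
bijectively to pairs $(P,q)$ for which the $M_x$ commute.}

In such a product, multiplication by $x$ is given by \eqref{eq.M} with
$P(x,y)=\int xy\om$ and $q(x)=\int x\om^2$. Since $v_iv^i=p1+n\om$,
multiplication by $\om$ is
\begin{equation}
\label{eq.Mom}
M_\om=\tfrac1n\,(M_{v_i}M_{v^i}-p).
\end{equation}
Conversely, suppose that the $M_x$ commute. Define $M_\om$ by \eqref{eq.Mom}
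and put $M_1=\mathrm{id}$. By linearity we get commuting self-adjoint operators
$M_a$ $(a\in A)$ with $M_a1=a$. Set $ab=M_ab$. Then $ab=M_aM_b1$ and
$a(bc)=M_aM_bM_c1$ are symmetric in their variables, and
$\int ab=\la b,M_a1\ra=\la a,b\ra$. This proves the claim.

The $M_x$ commute if and only if $\la M_xa,M_yb\ra$ is symmetric in $x,y$ for
all $a,b$. This condition is unchanged on exchanging $a$ and $b$. It holds for
$a=b=\om$, and it holds for $a=1$ since $M_xy=M_yx$. The two remaining cases
say that the forms
\begin{align}
F(x,y,z,w)&:=\la M_xy,M_zw\ra
 =\la x*y,z*w\ra+P(x,y)\la z,w\ra+\la x,y\ra P(z,w),\label{eq.F}\\
G(x,y,z)&:=\la M_xy,M_z\om\ra=P(x*y,z)+\la x,y\ra q(z)\notag
\end{align}
are symmetric in all their variables. The proposition therefore follows from
the next two lemmas.

\begin{lemma}
\label{lem.F}
There is a $P$ making $F$ symmetric if and only if $\La U\to R$ kills
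$[2^2]_{\fsp}$. It is then given by
\begin{equation}
\label{eq.P}
(n-2)P(x,y)=\rho(x,y)-\frac{\rho(v_i,v^i)}{2n-2}\la x,y\ra,
\quad\text{where }\ \rho(x,y)=\la x*v_i,y*v^i\ra .
\end{equation}
\end{lemma}

\begin{proof}
The form $F$ is symmetric exactly when
$W(x,y,z,w):=F(x,y,z,w)-F(x,z,y,w)$ vanishes. As $T$ is traceless,
\begin{equation}
\label{eq.trW}
W(x,y,v_i,v^i)=(n-2)P(x,y)+p\la x,y\ra-\rho(x,y).
\end{equation}
The trace of this is $(2n-2)p-\rho(v_i,v^i)$, so \eqref{eq.trW} vanishes if and
only if \eqref{eq.P} holds. It remains to show that for $R=\La U$, with $P$
defined by \eqref{eq.P}, the image of $W:H^{\ot4}\to\La^2U$ is $[2^2]_{\fsp}$.

Now $W$ is antisymmetric in $(y,z)$ and in $(x,w)$. Since $H$ is odd, it
factors through the product of two ordinary symmetric squares, which decomposes
as follows \cite{FH}:
$$
\Sym^2H\ot\Sym^2H\cong
[4]_{\fsp}\oplus[3,1]_{\fsp}\oplus[2^2]_{\fsp}\oplus(H\ot H).
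$$
The last summand is embedded by multiplication with $\delta$, so $W$ kills it
because \eqref{eq.trW} vanishes. The first two do not occur in $\La^2U$, whose
weights have all coordinates at most $2$. Finally,
$$
W(\xi_1,\xi_2,\xi_1,\xi_2)=\pm2\sum_{j\ge3}
(\xi_1\we\xi_2\we\xi_j)\we(\xi_1\we\xi_2\we\eta_j)
$$
is nonzero, since its summands form a basis of the weight space
$(2,2,0,\dots,0)$ of $\La^2U$. (A highest weight vector in that space is
invariant under $\fsp_{g-2}$, hence proportional to this sum. So $[2^2]_{\fsp}$
does occur exactly once for every $g\ge3$.)
\end{proof}

\begin{lemma}
\label{lem.G}
If $F$ is symmetric, then $G$ is symmetric for exactly one $q$, namely the one
given by $(n-1)q(z)=P(v_i,z*v^i)$.
\end{lemma}

\begin{proof}
The equation $G(v_i,v^i,z)=G(z,v_i,v^i)$ forces this value of $q$. With this
value, the equation $F(x,y,v_i,z*v^i)=F(x,v_i,y,z*v^i)$ reads
\begin{equation}
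\label{eq.tri}
\rho(x*y,z)+(n-1)\la x,y\ra q(z)=D(x,y,z)+P(y*z,x)+P(z*x,y).
\end{equation}
Here $D(x,y,z)=\la x*v_i,y*(z*v^i)\ra$ is the contraction of three copies of
$T$ along a triangle with legs $x,y,z$, and so is symmetric. Substitute
$\rho=(n-2)P+p\la\ ,\ \ra$ and add $P(x*y,z)$ to both sides. We get
$$
(n-1)G(x,y,z)=D(x,y,z)-pT(x,y,z)+P(x*y,z)+P(y*z,x)+P(z*x,y),
$$
whose right side is symmetric.
\end{proof}

\subsection{Proof of Proposition \ref{prop.poly}}

(a): We use the gluing rule of two-dimensional topological field theory
(cf.\ \cite{Ab}). Take any graph whose vertices are labelled by even elements
of $A$. Put the form $(a_1,\dots,a_k)\mapsto\int aa_1\cdots a_k$ at a
$k$-valent vertex labelled $a$, put $\Delta$ on each edge, and contract. The
identities
$$
\bigl(\tint ac_j\bigr)\bigl(\tint c^jb\bigr)=\tint ab,
\qquad \tint ac_jc^j=\tint ae
$$
let us collapse a spanning tree and then remove the loops. So a connected graph
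with first Betti number $k$, whose labels have product $a$, has the value
$\int ae^k$. In particular, for a loopless trivalent graph $\Ga$ with all
labels $1$, the value is $\Phi(\Ga)$.

Let $T$ be the tautological cubic form over $\B$. By Lemma~\ref{lem.weyl}(a)
and complete reducibility, the $\alpha_\Ga(T)$ span $\B^{\fsp}$. Write
$\delta=\Delta-1\ot\om-\om\ot1$ on each edge of $\Ga$ and expand. The gluing
rule shows that $\alpha_\Ga(T)$ is a polynomial in the elements
$\int\om^le^k$. But $e=\chi\om+p1$, so $\kappa_1=\la e,e\ra=2\chi p$ and
\begin{equation}
\label{eq.omega}
\om=\frac{e}{\chi}-\frac{\kappa_1}{2\chi^2}\,1 .
\end{equation}
Since $\int1=0$ and $\int e=\chi$, each $\int\om^le^k$ is a polynomial in the
$\kappa_m$.

\medskip
(b): We first observe that {\em for any Frobenius product over any $R$, some
graded homomorphism $\B\to R$ takes each $\kappa_k$ to the $\kappa_k$ of that
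product.} Let $\chi u$ be the component of $e$ in $V$, and consider the Eichler
transformation
\begin{equation}
\label{eq.sigma}
\sigma1=1,\qquad \sigma x=x-\la u,x\ra1,\qquad
\sigma\om=\om+u-\tfrac12\la u,u\ra1 .
\end{equation}
It is a graded isometry of $A$ that fixes $1$, so it preserves $\int$ and
$\Delta$. Hence $\sigma^{-1}(\sigma a\cdot\sigma b)$ is a Frobenius product
with $\sigma^{-1}e$ in place of $e$, and with the same $\kappa_k$. Its cubic
form is traceless, because
$\la\sigma^{-1}e,x\ra=\la e,\sigma x\ra=\chi\la u,x\ra-\la u,x\ra\int e=0$.
Proposition~\ref{prop.univ} now supplies the homomorphism.

We apply this to one example. Let $*$ be the product defined by $t$, let
$J\subset S$ be the ideal generated by the values of
$\la x*y,z*w\ra-\la x*z,y*w\ra$, and let $R=S/J$. Over $R$ the expression
$(x*y)*z$ is symmetric. Therefore the rules
$$
xy=x*y+\la x,y\ra\om,\qquad x\om=\om^2=0
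$$
define a Frobenius product: indeed $(xy)z=(x*y)*z+t(x,y,z)\om$ is symmetric.
Here $e=h+\chi\om$ with $h=v_i*v^i$, so for $k\ge1$
$$
\kappa_k=\tint h^{k+1}=\la h*\dots*h,h\ra=\alpha_{L_k}(t)\quad\text{in }R,
$$
where $L_k$ is a connected trivalent graph of degree $k$, namely a tree with a
loop at each of its $k+1$ leaves.

Suppose that $\sum_\lambda r_\lambda\kappa_{\lambda_1}\kappa_{\lambda_2}\cdots=0$
in $\B$, where $\lambda$ runs over the partitions of $m$ and $r_\lambda\in\BQ$.
Put $L_\lambda=L_{\lambda_1}\sqcup L_{\lambda_2}\sqcup\cdots$. Then
$\sum r_\lambda\alpha_{L_\lambda}(t)\in J^{\fsp}$. By Lemma~\ref{lem.weyl}(b)
this element is a combination of differences $\alpha_\Ga(t)-\alpha_{\Ga'}(t)$,
with $\Ga$ and $\Ga'$ of degree $m$ and related by an $IH$ move. If $g\ge3m$,
Lemma~\ref{lem.weyl}(a) shows that $\sum r_\lambda L_\lambda$ is the same
combination of the $\Ga-\Ga'$ in $\Cphi$. An $IH$ move preserves the degrees of
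the components. Adding up the coefficients of the graphs whose components have
degrees $\lambda_1,\lambda_2,\dots$, we find $r_\lambda=0$.

\medskip
(c): Call a trivalent graph {\em good} if it is connected and loopless. In a
good graph the $IH_0$ moves are the moves along {\em simple} edges, those
parallel to no other edge. Write $\Ga[f]$ for the result of inserting a bigon
(two vertices joined by a double edge) in the edge $f$ of $\Ga$. The theta
graph is the only good graph of degree $1$, and inserting bigons gives good
graphs of every degree. We proceed by induction, with $m\ge2$.

{\em Each good graph of degree $m$ is equivalent to some $\Ga[f]$ with $\Ga$
good.} As long as all edges are simple, a move along an edge of a shortest
cycle can be chosen to shorten that cycle. So we reach a graph with a double
edge. It has the form $\Ga[f]$, where $\Ga$ is connected and has no loop except
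possibly $f$. If $f$ is a loop, the other edge at its vertex is a bridge, hence
simple. A move along it separates the two ends of $f$ and makes $\Ga$ good.

{\em For good $\Ga$, the class of $\Ga[f]$ does not depend on $f$.} Let $v$ be
an end of $f$. The edge joining $v$ to the bigon is simple, and a move along it
yields $\Ga$ with $v$ replaced by a triangle. This graph is the same for the
three edges at $v$, and $\Ga$ is connected.

Finally, a move along a simple edge $f'$ of a good graph $\Ga$ can also be made
in $\Ga[f]$, once we choose $f\ne f'$. So the class of $\Ga[f]$ depends only on
the class of $\Ga$, which is $E_{m-1}$ by induction. \qed

\section{The corrected $IH_0$ relation}
\label{sec.4}

The proof of Theorem~\ref{thm.main} is complete. We close by noting that it
also describes Morita's map $\Ga\mapsto\alpha_\Ga:=\alpha_\Ga(T)$ from $\Cphi$
onto $\B^{\fsp}$, which is the map treated in \cite{Ak,GN2}.

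By Lemma~\ref{lem.F}, the kernel of $S\to\B$ is generated by the values of
$t(v_i,v^i,x)$ and of $W$, the latter formed from $t$ by \eqref{eq.F} and
\eqref{eq.P}. By Lemma~\ref{lem.weyl}, for $g\ge3m$ the kernel of Morita's map
in degree $m$ is therefore spanned by $loop$ and by the combinations of graphs
obtained by inserting $W$. Insertions that join two legs of $W$ to each other
may be omitted, since all traces of $W$ vanish modulo loops. What remains is
the $IH_0$ relation together with the correction terms contributed by $P$.

These terms cannot be dropped. Let $\Theta$ be the theta graph, $N=\Theta[f]$,
and $K$ the tetrahedron. Contracting \eqref{eq.tri} with $T(x,y,z)$ and using
\eqref{eq.P} gives
$$
\alpha_K=\frac{g+2}{g+1}\,\alpha_N+\frac{\alpha_\Theta^2}{(2g+1)(2g+2)} .
$$
For $g\ge6$ the space $\B_4^{\fsp}$ has dimension $2$ and is spanned by
$\alpha_K$, $\alpha_N$ and $\alpha_\Theta^2$. So the last two are independent,
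and $\alpha_K\ne\alpha_N$, although $K$ and $N$ differ by one $IH_0$ move. This
is why $\Phi$ contracts graphs with $\Delta$ in place of $\delta$.

\end{document}
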